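# Polar quasinormal modes of slowly rotating Kalb–Ramond black holes with a dynamical two-form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decouple the polar perturbations of the slowly rotating Kalb–Ramond (KR) black hole, allowing the KR field to fluctuate. To first order in the spin $\tilde a$, the gravitational modes obey a single Schrödinger-type equation. Their frequencies are those of a Kerr black hole with mass $(1-\ell)^2M$ and dimensionless spin $\tilde a/(1-\ell)$. This holds for every nonzero Lorentz-violating parameter $\ell<1$, so the bound $\ell<1/2$ found for axial modes has no polar counterpart. The remaining polar modes are oscillations of the norm and orientation of the two-form. In the static limit no polar mode with $l\ge2$ grows, but the canonical energy is indefinite for every $\ell\neq0$. This closes the ghost-free window $1/2<\ell<1$ left by the axial sector.

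## I. INTRODUCTION

Loud events such as GW250114 have made black hole spectroscopy a quantitative test of gravity [1]. Such tests require the quasinormal modes (QNMs) of spinning black holes in both parity sectors [2]. For theories beyond general relativity, these are known in few cases.

Kalb–Ramond gravity is a widely studied model of spontaneous Lorentz symmetry breaking, in which a two-form with a nonzero vacuum value couples to the Ricci tensor [3]. Its static black hole was found by Yang *et al.* [4], and the slowly rotating one by Liu, Wu and Wang [5]. Guo, Tan and Liu [6] computed the static gravitational QNMs with the two-form held fixed. Deng, Liu, Xiao and Jing [7] extended the axial calculation to first order in spin, again with a fixed two-form, and obtained the bound $\ell<1/2$. They found no master equation for the polar sector and left its decoupling open.

More recently, Yu *et al.* [8] included the KR fluctuations in the static axial sector and found a ghost unless $1/2<\ell<1$. They did not analyze the polar sector for this coupling. To our knowledge, the coupled polar problem has therefore not been solved even at zero spin.

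In this work we treat that problem to first order in spin by rewriting the action in terms of an auxiliary metric. Related changes of metric have been used in bumblebee gravity [9], in Palatini KR gravity [10], and for the Ricci-scalar coupling [8]. Solving for the Lorentz-violating field before the metric follows the treatment of static bumblebee black holes in Ref. [11]. The vacuum equation that we reach, and its equivalence to the polar equation of slowly rotating Kerr, are known [12,13]. Our contribution is the reduction of the coupled KR system to it, the reconstruction of the KR modes, and the polar energy analysis.

Section II reviews the background, and Sec. III derives the master equations. In Sec. IV we impose the boundary conditions, obtain the spectrum and discuss stability. Section V contains our conclusions. All derivations are analytic, and the numerical values quoted come from the cited literature.

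## II. SLOWLY ROTATING BLACK HOLES IN KALB–RAMOND GRAVITY

We consider the action [3,7]

$$
I=\frac1{2\kappa}\int d^4x\sqrt{-g}\Big[R-\tfrac16H^{\mu\nu\rho}H_{\mu\nu\rho}-V(X)+\xi B^{\mu\rho}B^{\nu}{}_{\rho}R_{\mu\nu}\Big],\tag{1}
$$

where $H=dB$ and $X=B^{\mu\nu}B_{\mu\nu}+b^2$. The potential is either smooth, with $V(0)=V'(0)=0$ and $V''(0)\ge0$, or $V=\lambda_BX$ with a Lagrange multiplier $\lambda_B$ that vanishes on the background.

To first order in $\tilde a$, the black hole is [5]

$$
ds^2=-\frac F\eta dt^2+\frac\eta Fdr^2+r^2\gamma_{AB}dy^Ady^B-\frac{4\tilde aM^2}{r}\sin^2\theta\,dt\,d\varphi,\qquad B=-\frac b{\sqrt2}\,dt\wedge dr .\tag{2}
$$

Here $\gamma_{AB}$ is the metric of the unit sphere, and

$$
\ell=\frac{\xi b^2}2,\qquad \eta=1-\ell,\qquad F=1-\frac{2\eta M}r .\tag{3}
$$

We assume $\ell<1$ and $\ell\ne0$. We also write $dr_*=dr/F$, $\lambda=l(l+1)$ and $\bar\lambda=\lambda-2$. A subscript $*$ denotes $d/dr_*$, and a prime on a radial function denotes $d/dr$.

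## III. POLAR PERTURBATIONS OF SLOWLY ROTATING KALB–RAMOND BLACK HOLES

We consider perturbations built on $Y=Y^{lm}$ with $l\ge2$ and time dependence $e^{-i\omega t}$. Rotation makes a polar mode drive axial amplitudes with multipoles $l\pm1$. These are of order $\tilde a$ and react back only at order $\tilde a^2$ [12,14]. A mode whose static limit is polar with given $(l,m)$ thus satisfies, through first order, the equations projected on that harmonic. As in Ref. [7], this projected system is the problem we solve.

For $\varphi^A\partial_A=\partial_\varphi$ and $\varphi_A=\gamma_{AB}\varphi^B$, integration over the sphere gives the projection rule

$$
Y\varphi_A\longrightarrow-\frac{im}\lambda\,\partial_AY .\tag{4}
$$

### A. Reduced action

Let $x^a=(t,r)$. A polar $\delta B$ has components along $Y\,dt\wedge dr$ and $dx^a\wedge dY$. A diffeomorphism with generator $\varepsilon^aY\partial_a$ shifts the latter by a nonzero multiple of $\epsilon_{ab}\varepsilon^b$, so they can be removed algebraically. No equation is lost, because the Noether identity of the same diffeomorphisms expresses their field equations through the remaining ones.

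We may therefore vary the action within the family

$$
ds^2=h_{ab}dx^adx^b+q_{AB}(dy^A+A^A_adx^a)(dy^B+A^B_bdx^b),\qquad B=-E\sqrt{-h}\,dt\wedge dr,\tag{5}
$$

where all functions depend on all four coordinates. The metric is unrestricted, and (5) is its $2+2$ form [15]. Let $e_a=\partial_a-A_a^A\partial_A$ and $D_a=\partial_a-\pounds_{A_a}$, and define

$$
k_{aAB}=\tfrac12D_aq_{AB},\quad \vartheta_a=k_{aA}{}^A,\quad L_{Aab}=\tfrac12\partial_Ah_{ab},\quad W_A=L_{Aa}{}^a,\quad [e_a,e_b]=-\mathcal F^A\epsilon_{ab}\partial_A,\tag{6}
$$

with $\epsilon_{tr}=\sqrt{-h}$. We call $\mathcal F^A$ the twist.

The partial traces $R_h=h^{ab}R_{ab}$ and $R_q=q^{AB}R_{AB}$ are (Appendix A)

$$
\begin{aligned}
R_h&=S_h+\vartheta^2-k^2-\operatorname{div}\vartheta-\operatorname{div}W+\mathcal F^2,\\
R_q&=S_q+W^2-L^2-\operatorname{div}\vartheta-\operatorname{div}W-\tfrac12\mathcal F^2 .
\end{aligned}\tag{7}
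$$

Here $S_h$ and $S_q$ are the scalar curvatures of $h$ and $q$. The terms $\operatorname{div}\vartheta=(\nabla_a+\vartheta_a)\vartheta^a$ and $\operatorname{div}W=(\nabla_A+W_A)W^A$ are total divergences.

For the fields (5), the nonminimal term is $-\xi E^2R_h$, and $-H^2/6=|\partial_AE+EW_A|^2$. We now introduce a scalar $\sigma$ and an auxiliary metric by

$$
s\equiv1-\xi E^2=\eta e^\sigma,\qquad \hat h_{ab}=h_{ab}/\eta,\qquad \hat q_{AB}=e^\sigma q_{AB},\qquad \hat A^A_a=A^A_a .\tag{8}
$$

Up to divergences, the curvature terms in (1) are

$$
sR_h+R_q\simeq s\big(S_h+\vartheta^2-k^2+\vartheta^aD_a\sigma+W^A\partial_A\sigma\big)+S_q+W^2-L^2+(s-\tfrac12)\mathcal F^2 .
$$

Applying (7) instead to the metric $\eta\hat g$, which is (5) with $q\to sq$, gives

$$
\frac{\eta\sqrt{-\hat g}\hat R}{\sqrt{-g}}\simeq s\big(S_h+\vartheta^2-k^2+\vartheta^aD_a\sigma+\tfrac12(D\sigma)^2\big)+S_q+W^A\partial_A\sigma+W^2-L^2+\tfrac12s^2\mathcal F^2 .
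$$

The first expression exceeds the second by $-\frac s2(D\sigma)^2-(1-s)W^A\partial_A\sigma-\frac12(1-s)^2\mathcal F^2$. Converting to hatted quantities, we obtain the exact identity

$$
I=\frac\eta{2\kappa}\int d^4x\sqrt{-\hat g}\Big[\hat R-\tfrac12(D\sigma)^2-\xi E^2W^A\partial_A\sigma+|\partial_AE+EW_A|^2-\tfrac12\chi\mathcal F^2-e^{-\sigma}V\Big],\tag{9}
$$

with $\chi=(1/s-1)^2$. In (9), and from now on, geometric quantities refer to $\hat g$.

On the background, $\sigma=W_A=0$ and $\chi=\chi_0=\ell^2/\eta^2$. In the time $\hat t=t/\eta$, the metric $\hat g$ is the slowly rotating Kerr metric, with

$$
\hat M=\eta M,\quad \hat J=\eta\tilde aM^2,\quad \Omega=\frac{2\hat J}{r^3},\quad A^A_t=-\Omega\varphi^A,\quad \mathcal F^A=\Omega'\varphi^A .\tag{10}
$$

The index $t$ now refers to $\hat t$. On scalar amplitudes, $D_t=-i\varpi$, where $\varpi=\hat\omega-m\Omega$ and $\hat\omega=\eta\omega$.

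Terms cubic in $(\sigma,W_A)$ do not enter the linearized equations. Using $\delta E/E=-\eta\sigma/2\ell$ and completing a square, the bracket in (9) becomes

$$
\hat R-\tfrac12(D\sigma)^2-\tfrac12c_\sigma^2\,\partial_A\sigma\partial^A\sigma-\tfrac12m_\sigma^2\sigma^2+\tfrac12b^2U_AU^A-\tfrac12\chi\mathcal F^2,\tag{11}
$$

where

$$
U_A=W_A-c_1\partial_A\sigma,\qquad c_1=\frac\eta{2\ell}+\frac\ell{b^2},\qquad c_\sigma^2=\eta+\frac{\ell^2}{b^2},\qquad m_\sigma^2=\frac{4\eta^2V''(0)}{\xi^2}.
$$

For the multiplier potential, $\sigma=0$, and the $\sigma$ equation only determines $\lambda_B$.

### B. Kalb–Ramond perturbation

The remaining gauge freedom consists of diffeomorphisms of the spheres. We fix it completely by setting the tracefree part of $\delta\hat q_{AB}$ to zero. The polar perturbation then has $\delta A^A_a=\alpha_a\gamma^{AB}\partial_BY$ and $U_A=w\,\partial_AY$, which defines $\alpha_a$ and $w$.

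Varying (11) with respect to $\hat g$ gives $\hat G_{\mu\nu}=T_{\mu\nu}$. In the frame $(e_a,\partial_A)$,

$$
\begin{gathered}
T_{ab}=\Big(-\frac{b^2}2\nabla_AU^A+\frac\chi4\mathcal F^2\Big)\hat h_{ab},\qquad
T_{AB}=-\frac\chi2\mathcal F_A\mathcal F_B-\frac\chi4\mathcal F^2\hat q_{AB},\\
T_{aA}=\frac{\epsilon_a{}^bD_bP_A}{2\sqrt{\hat q}},\qquad P_A=\chi\sqrt{\hat q}\,\mathcal F_A ,
\end{gathered}\tag{12}
$$

up to terms quadratic in $(\sigma,W_A)$. The background value $\bar P_A=-6\chi_0\hat J\sqrt\gamma\,\varphi_A$ is independent of $t$ and $r$. Hence the background $T_{\mu\nu}$ is $O(\tilde a^2)$.

Let $\alpha=i\alpha_t/\hat\omega$, and define an amplitude $u$ by the polar projection

$$
\delta P_A-\pounds_{\alpha\gamma^{BC}\partial_CY\partial_B}\bar P_A\longrightarrow\chi_0\sqrt\gamma\,u\,\partial_AY .\tag{13}
$$

At zero spin, $u=r^4\operatorname{curl}\alpha$, where $\operatorname{curl}\alpha=\partial_t\alpha_r-\partial_r\alpha_t$. In that case (12) gives

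$$
\delta T_{ab}=\frac{\lambda b^2w}{2r^2}\hat h_{ab}Y,\qquad \delta T_{aA}=\frac{\chi_0}{2r^2}\epsilon_a{}^b\partial_bu\,\partial_AY,\qquad \delta T_{AB}=0 .\tag{14}
$$

The Bianchi identity requires $\nabla^b(r^2\delta T_{ab})+\gamma^{AB}\nabla_B\delta T_{aA}=0$, or

$$
b^2r^2\partial_aw=\chi_0\epsilon_a{}^b\partial_bu .\tag{15}
$$

Its integrability condition is $\nabla^a(r^2\partial_aw)=0$, that is,

$$
(rw)_{**}+\Big(\hat\omega^2-\frac{2\hat MF}{r^3}\Big)rw=0 .\tag{16}
$$

This is the scalar s-wave equation on Schwarzschild, for every $l$.

Now include the spin, and suppose that $w$ and $u$ vanish at zeroth order. Then $\delta\mathcal F^A$ and $\delta P_A$ are $O(\tilde a)$, so the perturbation of every term quadratic in $\mathcal F$ is $O(\tilde a^2)$. Moreover, $\alpha_a=\partial_a\alpha+O(\tilde a)$. Since $\bar P_A$ is independent of $x^a$,

$$
\delta(D_aP_A)=D_a\delta P_A-\pounds_{\delta A_a}\bar P_A\longrightarrow\chi_0\sqrt\gamma\,\partial_au\,\partial_AY+O(\tilde a^2).
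$$

Thus (14) remains valid at first order. Because $\delta T_{\mu\nu}$ is now itself $O(\tilde a)$, its conservation law is the static one.

**The first-order parts of $w$ and $u$ therefore obey the same homogeneous equations (15) and (16).** Rotation produces no source for them, although the background twist is nonzero.

When $w=u=0$, we have $\delta\hat G_{\mu\nu}=0$. The terms $c_1b^2\nabla_AU^A$ and $-\frac12(d\chi/d\sigma)\mathcal F^2$ also drop out of the linearized $\sigma$ equation. Writing $\sigma=Z_\sigma Ye^{-i\omega t}/r$, that equation becomes

$$
\Big[\frac{d^2}{dr_*^2}+\eta^2\omega^2-V_\sigma\Big]Z_\sigma=0,\qquad
V_\sigma=\frac{4\tilde am\omega\eta^2M^2}{r^3}+F\Big(\frac{c_\sigma^2\lambda}{r^2}+\frac{2\eta M}{r^3}+m_\sigma^2\Big).\tag{17}
$$

### C. Gravitational perturbation

To solve $\delta\hat G_{\mu\nu}=0$, we split

$$
\delta\hat g=\delta\hat g^{\rm RW}+\pounds_\zeta\hat g,\qquad \zeta=\zeta^aYe_a,\tag{18}
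$$

where $\delta\hat g^{\rm RW}$ has $\alpha_a=0$. The second term gives $\alpha_a=\zeta_a/r^2+(im\Omega'/\lambda)\epsilon_{ab}\zeta^b$, so the split is unique. The vector $\zeta^a$ drops out of $\delta\hat G_{\mu\nu}$. It is nevertheless physical, because the two-form is not dragged along. It describes the tilt of the KR plane.

Write $\delta\hat h^{\rm RW}_{ab}=p_{ab}Y$ and $\delta\hat q^{\rm RW}_{AB}=KY\hat q_{AB}$. Then

$$
w=\nabla_a\zeta^a+\tfrac12p^a{}_a-c_1\sigma .\tag{19}
$$

The tracefree $AB$ vacuum equation gives $p^a{}_a=0$, so we set

$$
p_{tt}=H_0,\qquad p_{tr}=-\frac{i\varpi Q}F,\qquad p_{rr}=\frac{H_0}{F^2},\qquad j=\frac{6m\hat J}{\hat\omega}.
$$

The other vacuum equations (Appendix A) become

$$
r^2K_*=rH_0-(r-3\hat M)K+\frac\lambda2Q-\frac j{2r^2}(FK-H_0),\tag{20}
$$

$$
Q_*=H_0+FK+\frac{jF}{r^4}\Big(\frac{2r^2}\lambda K_*-Q\Big),\tag{21}
$$

$$
H_{0*}=FK_*-\varpi^2Q-\frac{2j\hat\omega^2F}{\lambda r^2}K,\tag{22}
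$$

$$
K_{**}=\frac{6\hat M-2r}{r^2}K_*+\varpi^2\Big(K-\frac{2Q}r\Big)+\frac\lambda{r^2}H_0-\frac{j\hat\omega^2}{r^4}Q,\tag{23}
$$

$$
2\hat MK_*+\Big(\bar\lambda+\frac{4\hat M}r\Big)H_0-\bar\lambda FK+2\varpi^2r(rK-Q)+\frac{j\hat\omega^2}{r^2}\Big(\frac{4rF}\lambda K-Q\Big)=0 .\tag{24}
$$

Differentiating (20) and using (21), (22) and $\varpi'=j\hat\omega/r^4$ shows that (23) and (24) are equivalent. The derivative of (24) vanishes by (20)–(23). We thus have three first-order equations and one preserved algebraic constraint, with a two-dimensional solution space.

We define the master function by

$$
\begin{aligned}
Z^{(+)}&=Z_0+jZ_1,\qquad Z_0=(\lambda r-6\hat M)K-\lambda Q,\\
Z_1&=\frac{\bar\lambda(H_0-K)}{3\hat Mr}+\Big(\frac\lambda{2r^2}-\frac{2\hat M}{r^3}\Big)K+\Big(\frac16+\frac F\lambda\Big)\frac{Z_0}{r^3}+\frac{Z_{0*}}{\lambda r^2}.
\end{aligned}\tag{25}
$$

As shown in Appendix B, it satisfies

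$$
\Big[\frac{d^2}{dr_*^2}+\eta^2\omega^2-V^{(+)}\Big]Z^{(+)}=0,\tag{26}
$$

with

$$
V^{(+)}=\frac{4\tilde am\omega\eta^2M^2}{r^3}+F\Big[\frac{l(l+1)}{r^2}-\frac{6\eta M}{r^3}+\frac{24\tilde amM^2(3r-7\eta M)}{l(l+1)\,\omega r^6}\Big].\tag{27}
$$

For $\operatorname{Re}\omega\ne0$, the amplitudes $K$, $Q$ and $H_0$ are recovered algebraically from $Z^{(+)}$ and $Z^{(+)}_*$. Equation (26) is the polar master equation sought in Ref. [7].

## IV. THE EIGENVALUE PROBLEM FOR QUASINORMAL MODES

### A. Boundary conditions

We take $\operatorname{Re}\omega>0$, since complex conjugation supplies the modes with $\operatorname{Re}\omega<0$. A perturbation is called *admissible* if it satisfies two conditions.

1. Its components in the coordinates $v=\hat t+r_*$ and $\tilde\varphi=\varphi+\int\Omega\,dr_*$ are analytic at the horizon. For a scalar amplitude this is the ingoing behavior $e^{-i\eta(\omega-m\Omega_H)r_*}$, with $\Omega_H=\tilde a/(4\eta^3M)$.
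2. Its radial amplitudes and their derivatives decay exponentially as $r\to r_0+i\infty$. This is the analytic continuation of the outgoing condition.

The frequency, and the amplitudes with the horizon factor removed, are expanded to first order in $\tilde a$. We denote the static limit of $\hat\omega$ by $\hat\omega_0$.

Let $\Sigma_0$ be the set of QNM frequencies of Eq. (16), and assume $\hat\omega_0\notin\Sigma_0$. Then (15) and (16) force $w=u=0$ at zeroth order. By Sec. III B, they do so again at first order. Every admissible perturbation thus yields admissible solutions of (17) and (26).

### B. Reconstruction of the tilt

Conversely, take admissible solutions of (17) and (26). The corresponding $\delta\hat g^{\rm RW}$ is admissible by Appendix B. All field equations hold once $\zeta^a$ is chosen so that $w=u=0$. At each order in $\tilde a$, these two conditions take the form

$$
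\nabla_a\zeta^a=f_1,\qquad \operatorname{curl}(\zeta/r^2)=f_2,\tag{28}
$$

with static operators at frequency $\hat\omega_0$ and known admissible sources.

In ingoing coordinates, the second equation is solved by $\zeta_v=0$ and $\zeta_r=ir^2f_2/\hat\omega_0$. Its general solution adds $r^2\partial_a\alpha$, with $\alpha$ an arbitrary admissible scalar. The first equation then prescribes $\nabla^a(r^2\partial_a\alpha)$.

The horizon exponents of this equation are $0$ and $4i\hat M\hat\omega_0$. The latter is not an integer, so an analytic Frobenius solution exists. Variation of parameters gives a solution that decays along the complex ray. Since $\hat\omega_0\notin\Sigma_0$, the ingoing and outgoing homogeneous solutions are independent. The two particular solutions can therefore be matched, and in exactly one way.

We have shown that **for $\hat\omega_0\notin\Sigma_0$, admissible polar perturbations are in one-to-one correspondence with pairs $(Z^{(+)},Z_\sigma)$ of admissible solutions of (26) and (17).** For the multiplier potential, $Z_\sigma$ is absent.

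For a gravitational mode, $\sigma=0$ and $\zeta^a=O(\tilde a)$. Equation (19) gives $\zeta^a=\epsilon^{ab}\partial_b\psi$. Equations (4) and (13) give $u=r^4\operatorname{curl}\alpha+12im\hat JK/\lambda$. The condition $u=0$ is then

$$
\nabla^a\big(r^{-2}\partial_a\psi\big)=\frac{12im\hat J}{\lambda r^4}K .\tag{29}
$$

The static limits of (20)–(24) imply

$$
\nabla^a\big[r^{-2}\partial_a(rK+Q)\big]=\Big(\frac{\lambda-6}{r^3}+\frac{12\hat M}{r^4}\Big)K .
$$

For the quadrupole, the tilt is therefore known in closed form, with no assumption about $\Sigma_0$:

$$
\psi=\frac{im\hat J}{6\hat M}(rK+Q)\qquad(l=2).\tag{30}
$$

This calculation also identifies an obstruction in the scheme of Ref. [7]. In our gauge the gravitational modes have $\delta B=0$, but $\delta g_{rA}\propto\psi\,\partial_AY$ is nonzero whenever $m\tilde a\ne0$. The gauge is already completely fixed, so these modes cannot have both a fixed two-form and the Regge–Wheeler form. The two requirements are compatible at $\tilde a=0$, which is the case treated in Ref. [6].

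### C. The spectrum

In units of $\hat M$, Eq. (26) depends on the parameters only through $\hat M\hat\omega=\eta^2M\omega$ and $\hat J/\hat M^2=\tilde a/\eta$. Write the Kerr frequencies, in units of the mass, as $\bar\omega^{(0)}_{nl}+m\tilde a\,\bar\omega^{(1)}_{nl}+O(\tilde a^2)$. The polar gravitational frequencies of the KR black hole are then

$$
\boxed{\;M\omega_{nlm}=\frac{\bar\omega^{(0)}_{nl}}{(1-\ell)^2}+\frac{m\tilde a\,\bar\omega^{(1)}_{nl}}{(1-\ell)^3}+O(\tilde a^2)\;}\tag{31}
$$

This formula is exact in $\ell$ and independent of $b$ and of the potential. It covers every overtone with $l=2$, and every overtone with $l>2$ whose static frequency lies outside $\Sigma_0$, provided $\operatorname{Re}\bar\omega^{(0)}_{nl}\neq0$. The expansion requires $|\tilde a|\ll1-\ell$.

For the fundamental quadrupole mode, $\bar\omega^{(0)}\simeq0.3737-0.0890i$ and $\bar\omega^{(1)}\simeq0.0629+0.0010i$, as follows from the $\ell=0$ entries of Table V in Ref. [7]. At $\tilde a=0$ and $\ell=0.1$, Eq. (31) gives $\operatorname{Im}M\omega\simeq-0.1098$, in agreement with the even-parity value in Ref. [6].

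Equation (31) has two consequences.

First, all these frequencies are shared by one Kerr black hole, of mass $(1-\ell)^2M$ and spin $\tilde a/(1-\ell)$. At this order, a no-hair test based only on them cannot detect $\ell$.

Second, nothing happens at $\ell=1/2$. The fixed-field axial potential of Ref. [7] has the same spin terms as (27). Reading its mass term as $-6\eta MF/r^3$, as required by Ref. [6] and by the Regge–Wheeler limit, we have

$$
V^{(-)}-V^{(+)}=\frac{\ell^2}{1-2\ell}\,\frac{(l-1)(l+2)F}{r^2}.\tag{32}
$$

The pole comes from the total coefficient of $\mathcal F^2$ in (9), which is $(1-\chi_0)/2=(1-2\ell)/2\eta^2$. Polar gravitational waves have $u=0$ and are insensitive to its zero.

The other polar modes form two families. The *norm modes* are the QNMs of (17), which is a massive scalar equation with $\lambda$ replaced by $c_\sigma^2\lambda$.

The *tilt modes* have static frequencies in $\Sigma_0$. Every such frequency occurs: take $\delta\hat g^{\rm RW}=\sigma=0$ and $\zeta_a=r^2\partial_a\alpha$, with $\alpha$ an s-wave QNM. The least damped one has $\eta^2M\omega\simeq0.1105-0.1049i$ [6]. These frequencies are the same for all $l$. The neglect of multipole mixing is therefore not justified for them, and we do not compute their spin splitting.

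### D. Stability and energy

We now set $\tilde a=0$. Consider a mode with $\operatorname{Im}\omega>0$ that is regular at the future horizon and polynomially bounded at infinity. For any nonnegative potential $\mathcal V$, the identity

$$
\int\big(|Z_*|^2+\mathcal V|Z|^2\big)dr_*=\hat\omega^2\int|Z|^2dr_*
$$

forces the corresponding master function to vanish.

Applied to (16), this gives $w=u=0$. Applied to (17), it gives $\sigma=0$. The perturbation $\delta\hat g^{\rm RW}$ is then a vacuum perturbation, and it vanishes because the Zerilli potential is positive [16]. Finally, $\zeta_a=r^2\partial_a\alpha$ with $\alpha$ obeying (16), so $\zeta_a=0$. Hence **there are no growing polar modes with $l\ge2$.**

The energy is nevertheless indefinite. For a real normalized harmonic, the tilt enters the quadratic Lagrangian (11) only through

$$
L_\zeta=\frac\lambda2\Big(b^2w^2-\frac{\chi_0u^2}{r^4}\Big),\tag{33}
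$$

where, with a dot denoting $\partial_{\hat t}$,

$$
w=-\frac{\dot\zeta_t}F+(F\zeta_r)'+\tfrac12p^a{}_a-c_1\sigma,\qquad u=r^2\dot\zeta_r-r^4\Big(\frac{\zeta_t}{r^2}\Big)' .
$$

The kinetic terms of $\zeta_t$ and $\zeta_r$ have opposite signs. We must check that the constraints do not remove the negative one.

Choose a solution $w\neq0$ of $\nabla^a(r^2\partial_aw)=0$ with compactly supported data satisfying $\int r^2\dot w\,dr/F=0$. Then (15) has a solution $u$ of compact spatial support, and the source (14) is conserved. Solve the sourced wave equation for $\sigma$ and the sourced Zerilli equation, both with zero initial data. For a conserved source, the metric in Regge–Wheeler gauge is a local expression in the Zerilli function and the source [16,17]. Finally, solve the two hyperbolic equations following (33) for $\zeta_a$, also with zero data. The result is a solution of all the equations, with compact spatial support at each time.

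Now replace $\zeta_a$ by $\zeta_a+\tau r^2\partial_aw$, with $\tau$ a constant. This leaves $w$ and $u$ unchanged, so it gives another solution with the same Lagrangian and the same momenta. The momenta conjugate to $\zeta_a$ are $\pi^t=-\lambda b^2w/F$ and $\pi^r=-\lambda\chi_0u/r^2$. Up to the positive factor $\eta/2\kappa$, the canonical energy is therefore

$$
\begin{aligned}
\mathcal E(\tau)&=\mathcal E(0)-\tau\lambda\int\Big(\frac{b^2r^2}Fw\ddot w+\chi_0u\dot w'\Big)dr\\
&=\mathcal E(0)+\tau\lambda b^2\int r^2\Big(\frac{\dot w^2}F+Fw'^2\Big)dr .
\end{aligned}\tag{34}
$$

The second line uses $r^2\ddot w/F=(r^2Fw')'$, an integration by parts, and $\chi_0u'=b^2r^2\dot w/F$.

The last integral is strictly positive, so $\mathcal E(\tau)$ takes every real value. **The polar sector contains a ghost for every $\ell<1$ with $\ell\ne0$, for either type of potential.** This includes the interval $1/2<\ell<1$, in which Ref. [8] found no axial ghost.

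## V. CONCLUSIONS AND OUTLOOK

We have reduced the coupled polar perturbations of the slowly rotating KR black hole to the master equations (17) and (26), for every frequency whose static limit lies off the imaginary axis and outside the s-wave set $\Sigma_0$. This settles the decoupling problem of Ref. [7] without holding the two-form fixed. The gravitational frequencies follow from Kerr data through (31), and the quadrupole modes are reconstructed explicitly by (30).

In the static limit the polar sector has no growing modes with $l\ge2$, but its energy is indefinite. No nonzero $\ell<1$ is therefore free of ghosts. The frequencies found here are properties of the linearized classical theory, and they do not establish its physical viability.

We have not treated the multipoles $l=0,1$, the spin splitting of the tilt modes, or the rotating axial sector with a dynamical two-form. At second order in spin, the background twist sources $\hat G_{\mu\nu}$ through (12). That is the first order at which the polar gravitational spectrum can depart from Kerr.

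## APPENDIX A: CURVATURE IN THE 2+2 FRAME

Let $N_{Aab}=L_{Aab}+\frac12\mathcal F_A\epsilon_{ab}$. The Levi-Civita connection of (5) is

$$
\begin{gathered}
\nabla_{e_a}e_b=\Gamma^c_{ab}e_c-N^A{}_{ab}\partial_A,\qquad
\nabla_{\partial_A}\partial_B=\Gamma^C_{AB}\partial_C-k^a{}_{AB}e_a,\\
\nabla_{\partial_A}e_a=N_{Aa}{}^be_b+k_{aA}{}^B\partial_B=\nabla_{e_a}\partial_A-(\partial_AA^B_a)\partial_B .
\end{gathered}\tag{A1}
$$

Here $\Gamma^c_{ab}$ is the Christoffel expression for $h$ with $e_a$ in place of $\partial_a$. The derivative $\nabla_a$ combines $D_a$ with this connection.

Because the $e_a$ do not commute, the identity $[\nabla_a,\nabla_b]h_{cd}=0$ shows that the symmetrized Ricci tensor of $\Gamma^c_{ab}$ is $\frac12S_hh_{ab}+\mathcal F^A\epsilon_{(a}{}^cL_{|A|b)c}$. Contracting the curvature of (A1) then gives

$$
\begin{aligned}
R_{ab}={}&\tfrac12(S_h+\mathcal F^2)h_{ab}+\mathcal F^A\epsilon_{(a}{}^cL_{|A|b)c}-\nabla_{(a}\vartheta_{b)}-k_a{}^{AB}k_{bAB}\\
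&-(\nabla_A+W_A)L^A{}_{ab}+2L_{Aa}{}^cL^A{}_{bc},\\
R_{aB}={}&(\nabla^b+\vartheta^b)N_{Bab}-2k^b{}_B{}^CL_{Cab}-D_aW_B+k_{aB}{}^CW_C+\nabla_Ck_{aB}{}^C-\partial_B\vartheta_a,\\
R_{AB}={}&\tfrac12S_qq_{AB}-(\nabla_a+\vartheta_a)k^a{}_{AB}+2k_{aA}{}^Ck^a{}_{CB}-\nabla_AW_B-L_{Aab}L_B{}^{ab}-\tfrac12\mathcal F_A\mathcal F_B .
\end{aligned}\tag{A2}
$$

The traces of (A2) give (7).

Now apply (A2) to $\hat g+\delta\hat g^{\rm RW}$. The tensor $k_{aAB}$ is pure trace, and $\delta\mathcal F^A=O(\tilde a)$. The tracefree $AB$ equation thus reduces to $(\nabla_AW_B)^{\rm TF}=0$, which gives $p^a{}_a=0$. Using (4), the $aB$ equation, the tracefree $ab$ equation and $R_q=0$ become

$$
\nabla^bp_{ab}-D_aK+\frac{12im\hat J}{\lambda r^2}\epsilon_a{}^b\partial_bK=0,\tag{A3}
$$

$$
\Big[\nabla_{(a}\nabla_{b)}(rK)-2\delta\Gamma^r_{ab}-\Big(F'+\frac\lambda{2r}\Big)p_{ab}-\frac{imr\Omega'}2\epsilon_{(a}{}^cp_{b)c}\Big]^{\rm TF}=0,\tag{A4}
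$$

$$
\nabla^a\nabla_a(r^2K)-2\nabla_a(rp^{ar})=\lambda K .\tag{A5}
$$

Here $\delta\Gamma^c_{ab}=\nabla_{(a}p_{b)}{}^c-\frac12\nabla^cp_{ab}$, and $D_t=-i\varpi(r)$ does not commute with $\partial_r$.

The two components of (A3) are (21) and (22). Those of (A4) are (20) and (23). Eliminating $K_{**}$ and $H_{0*}$ from (A5) gives (24). The remaining equation, $R_h=0$, follows from the angular Bianchi identity.

## APPENDIX B: DERIVATION OF THE MASTER EQUATION

Set $\hat M=1$, $z=1/r$, $\beta=\lambda\bar\lambda/12$ and $V_0=Fz^2(\lambda-6z)$. Equations (20) and (21) give

$$
Z_{0*}=(\lambda r-6)K_*-\lambda H_0+2jFz^4[(r-3)K-rH_0].
$$

Differentiate again using (22) and (23). Then eliminate $\varpi^2(rK-Q)$ with (24), and $rK_*-H_0$ with (20). The result is $Z_{0**}+(\varpi^2-V_0)Z_0=j\mathcal S$, where

$$
\mathcal S=Fz^4\Big[(\lambda-6z)(FK-H_0)+2\hat\omega^2r\Big(\frac{12}\lambda-r\Big)K\Big]+\Big\{2Fz^4[(r-3)K-rH_0]\Big\}_* .\tag{B1}
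$$

Both $\mathcal S$ and $Z_1$ multiply $j$, so they may be evaluated with the static equations. Define $N=2Z_{0*}+\lambda zZ_0$ and $\mathcal G=rN/12-zZ_0/2$. The static equations give

$$
\begin{gathered}
K_*=\beta K-\frac N{12},\qquad H_0=\Big(\beta r-\frac{\bar\lambda}2\Big)K-\mathcal G,\qquad K_{**}+\hat\omega^2K=Fz^3Z_0,\\
C\equiv(\beta^2+\hat\omega^2)K=\tfrac1{12}\big[(2\beta+\lambda z)Z_{0*}+(\beta\lambda z+\lambda Fz^2-2\hat\omega^2)Z_0\big].
\end{gathered}\tag{B2}
$$

Substituting these relations, with $\hat\omega^2K=C-\beta^2K$, we find

$$
\begin{aligned}
\mathcal S&=\mathcal KK+Fz^4(\lambda-6z)\mathcal G+F\Big(\frac{24z^3}\lambda-2z^2\Big)C-\frac F{12}(\lambda z^3-6z^4-2\beta z^2)N+(2Fz^3\mathcal G)_*,\\
\mathcal K&=F\Big[2\beta(4-\lambda)z^3-\Big(\frac{\lambda^2}2+\lambda\Big)z^4+(24+3\lambda)z^5-48z^6\Big].
\end{aligned}
$$

Similarly, $Z_1=y_KK+(y_0-\frac12y_{1*})Z_0+y_1Z_{0*}$, where

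$$
y_K=\frac{4\beta^2}\lambda-2\beta z+\frac\lambda2z^2-2z^3,\qquad y_0=-\frac\beta3z+\frac{\bar\lambda}6z^2+\frac{z^3}6,\qquad y_1=\frac{z^2}\lambda-\frac{\bar\lambda}{18}.
$$

Let $\mathcal O=\partial_*^2+\hat\omega^2-V_0$. From (B2),

$$
\mathcal O(y_KK)=(y_{K**}+2\beta y_{K*}-V_0y_K)K+Fz^3y_KZ_0-\tfrac16y_{K*}N .
$$

The coefficient of $K$ equals $-\mathcal K$. Collecting the other terms gives $\mathcal S+\mathcal O(y_KK)=F(\mathcal AZ_0+\mathcal BZ_{0*})$, with

$$
\mathcal A=-\Big(\frac{2\beta}3+\frac{4\hat\omega^2}\lambda\Big)z^3+2\beta z^4+4z^5-9z^6,\qquad
\mathcal B=-\frac{2\beta}3z^2+\frac{2\bar\lambda}3z^3+z^4 .
$$

Acting on the rest of $Z_1$, the operator $\mathcal O$ gives

$$
\big[y_{0**}-\tfrac12y_{1***}+2y_{1*}(V_0-\hat\omega^2)+y_1V_{0*}\big]Z_0+2y_{0*}Z_{0*}.
$$

Here $2y_{0*}=-F\mathcal B$, and the bracket equals $F[-\mathcal A+(12z^5-28z^6)/\lambda]$. Therefore

$$
Z^{(+)}_{**}+(\varpi^2-V_0)Z^{(+)}=\frac{4jF(3r-7)}{\lambda r^6}Z^{(+)}+O(\tilde a^2),
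$$

which is (26) after restoring $\hat M$.

If $\beta^2+\hat\omega^2\ne0$, the relations (B2) and the definition of $Z_0$ invert the map $(K,Q,H_0)\mapsto(Z_0,Z_{0*})$. The first-order correction to the inverse follows by one iteration. Both solution spaces are two-dimensional, so the map is a bijection. Its coefficients and those of its inverse are polynomial in $r$ and $1/r$. They therefore preserve the decay at infinity and the ingoing form of the scalar amplitudes.

It remains to check that $p_{ab}$ is regular at the horizon. In ingoing coordinates, $p_{vv}=H_0$, $p_{vr}=-\Theta/F$ and $p_{rr}=2\Theta/F^2$, where $\Theta=H_0+i\varpi Q$. Equations (21) and (22) give

$$
\Theta_*-i\varpi\Theta=F\Big(1+\frac{2ij\hat\omega}{\lambda r^2}\Big)(K_*+i\varpi K).
$$

For an ingoing $K$, the right side is $O(F^2)$ relative to the horizon factor. Since $\operatorname{Re}\hat\omega\ne0$, comparing the first two Taylor coefficients gives $\Theta=O(F^2)$, as required.
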